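\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Typical quadratic maps]
{Statistical properties of typical quadratic maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avila and Moreira: for almost every
non-regular real quadratic map, the derivative along the critical orbit grows
exponentially and the critical point recurs at a polynomial rate with exponent
exactly $1$. Like the earlier proofs, ours starts from Lyubich's description of
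typical parameters. It then follows the critical orbit scale by scale in the
parameter, and bounds the effect of close returns by a sequence of independent
random variables. There is no inductive exclusion of parameters and no large
deviation estimate.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the maps $f_a(x)=a-x^2$, $a\in[-1/4,2]$, and the orbit of
their critical point $0$. A parameter is called \emph{regular} if $f_a$ has an
attracting periodic orbit. For the other parameters we ask two questions: how
fast does the derivative grow along the critical orbit, and how close does this
orbit come back to $0$?

\subsection{Typical quadratic maps}

Jakobson \cite{J} found a positive measure set of parameters with an absolutely
continuous invariant probability. Benedicks and Carleson \cite{BC1}, \cite{BC2}
obtained such a set through growth of the derivative at the critical value.
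Exponential growth, known as the Collet-Eckmann condition, turned out to be the
main hypothesis for decay of correlations \cite{KN}, \cite{Y} and for stochastic
stability \cite{BV}.

The passage from positive measure to full measure is due to Lyubich \cite{L1},
\cite{L2}, \cite{L3}, together with Martens and Nowicki \cite{MN}. They showed
that almost every non-regular map has an absolutely continuous invariant
probability, by checking the \emph{summability condition} of Nowicki and van
Strien \cite{NvS},
\[
\sum_{n\geq 0}|Df^n(f(0))|^{-1/2}<\infty .
\]
This is much weaker than exponential growth. For instance, the quadratic
Fibonacci map satisfies it \cite{LM} and is not Collet-Eckmann.

\subsection{Statements of the results}

We prove the following two theorems of Avila and Moreira \cite{AM}. The second
one had been conjectured by Sinai.

\begin{thmA}
For Lebesgue almost every non-regular $a\in[-1/4,2]$, the map $f=f_a$ is
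Collet-Eckmann, that is,
\[
\liminf_{n\to\infty}\frac{\ln|Df^n(f(0))|}{n}>0 .
\]
\end{thmA}

\begin{thmB}
For Lebesgue almost every non-regular $a\in[-1/4,2]$, the map $f=f_a$ satisfies
\[
\limsup_{n\to\infty}\frac{-\ln|f^n(0)|}{\ln n}=1 .
\]
\end{thmB}

The one deep result that we quote is the summability of almost every non-regular
map (Theorem \ref{input}). It predates \cite{AM}, and the theorems of Lyubich
behind it are also the starting point there. Otherwise we use only the ergodic
theorem and textbook facts on maps with negative Schwarzian derivative.

\subsection{Earlier proofs}

The original proof is a statistical analysis of the return maps of the principal
nest. The estimates are carried to the parameter by quasisymmetric maps, which
come from Lyubich's parapuzzle.

The work closest to ours is that of Gao and Shen \cite{GS}. They prove that, in a
transversal family, a summable parameter is a density point of Collet-Eckmann
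parameters with polynomial recurrence. They observe that Theorem \ref{input} and
the transversality theorem of Levin \cite{Le} and Avila \cite{A} then give
Theorem A and the inequality $\leq 1$ in Theorem B. Their proof perturbs one
summable map. It relies on Shen's expansion estimates for perturbed orbits
\cite{S}, proves summability and transversality afresh for the perturbed maps,
singles out free and essential returns, and excludes parameters following Tsujii
\cite{T}. The inequality $\geq 1$ was reproved by Bylund \cite{By}, with a
separate exclusion of Benedicks-Carleson type. Both papers contain more than we
prove here: \cite{GS} covers multimodal families, and \cite{By} shows that
$|f^n(0)|<1/n$ infinitely often.

We take from \cite{GS} the idea of starting from summability and transversality.
The simplification comes from comparing only parameters that are already known to
be summable. No expansion then has to survive a perturbation, and the dynamical
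estimates concern one map at a time, with constants that may depend on the map.
The only comparison between parameters in the proof of Theorem A is
Lemma \ref{jump}. It produces independent random variables, and one application
of the ergodic theorem gives both Theorem A and the inequality $\leq 1$. The
inequality $\geq 1$ follows from the same estimate and the Marcinkiewicz
integral.

Several of our tools are borrowed. The sums $A_n$ below and the distortion bounds
they give (Lemmas \ref{shadow} and \ref{param}) are standard, see \cite{T},
\cite{S}, \cite{GS}. Lemma \ref{closest} goes back to Guckenheimer \cite{G}.
Lemma \ref{recovery} is a binding argument in the sense of \cite{BC1}, and the
use of summability to choose a binding period with large derivative appears in
\cite{S}. The competition between expansion and cutting in \S\ref{statistics} is
that of the growth lemmas for billiards \cite{C}.

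\section{General definitions}

For $a\in[-1/4,2]$, let $I=[\beta,-\beta]\subset[-2,2]$ be the invariant interval
of $f=f_a$, where $\beta$ is the leftmost fixed point. On $I$ we have
$|Df|\leq 4$. We omit $a$ from the notation when it is fixed. For $n\geq 1$, put
\[
x_n(a)=f_a^n(0),\qquad d_n(a)=Df_a^{n-1}(a),\qquad D_n(a)=|d_n(a)| .
\]
Thus $D_1=1$ and $D_{n+1}=2|x_n|D_n\leq 4D_n$. A prime denotes the derivative in
the parameter. From $x_{n+1}'=1-2x_nx_n'$ we get, whenever $d_n\neq 0$,
\begin{equation}\label{derivative}
x_n'=d_nS_n,\qquad\text{where } S_n=\sum_{j=1}^n\frac1{d_j}.
\end{equation}

Along orbits that avoid $0$, distortion will be measured by the sums
\[
A(y,p)=\sum_{j=0}^{p-1}\frac{|Df^j(y)|}{|f^j(y)|},\qquad
A_n=\sum_{j=1}^{n-1}\frac{D_j}{|x_j|}.
\]
We have $A_1=0$, and by the chain rule
\begin{equation}\label{cocycle}
A_{n+p}=A_n+D_n\,A(x_n,p).
\end{equation}

\section{Real quadratic maps}

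\subsection{Classical facts}

Assume that all periodic orbits of $f$ in $I$ are repelling. Since $f$ has
negative Schwarzian derivative, the following hold (see \cite{G} and
\cite[Chapters II and III]{MvS}).
\begin{description}
\item[F1] (Minimum Principle) If $Df^m$ has no zero in a compact interval, then
the minimum of $|Df^m|$ over this interval is attained at an endpoint.
\item[F2] (Expansion away from $0$) Given $\delta,\Lambda>0$, there is $N\geq 1$
such that $|Df^N(y)|\geq\Lambda$ for all $y\in I$ with $|f^j(y)|\geq\delta$,
$0\leq j<N$.
\item[F3] (No wandering intervals) The iterated preimages of $0$ are dense in
$I$.
\end{description}

\subsection{Summable parameters}

We call $a$ (or $f_a$) \emph{summable} if all periodic orbits in $I$ are
repelling and $\sum D_n^{-1/2}<\infty$. In this case $x_n\neq 0$ for all
$n\geq 1$, and $\sum 1/D_n<\infty$.

\begin{thm}[Lyubich, Martens-Nowicki]\label{input}
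Almost every non-regular parameter is summable.
\end{thm}

This is the conjunction of three published results. By \cite{L2} and \cite{L3},
almost every non-regular map is finitely renormalizable, has a recurrent
non-periodic critical point, and has only finitely many central returns in its
principal nest. By \cite{L1}, the ratios $c_n$ between the lengths of consecutive
intervals of this nest then decay exponentially. By \cite[\S4]{MN},
$\sum\sqrt{c_n}<\infty$ implies $\sum D_n^{-1/2}<\infty$. (All periodic orbits
are repelling, since a non-repelling one would attract the critical orbit.) The
principal nest will not appear again.

\begin{thm}[Levin \cite{Le}, Avila \cite{A}]\label{transversality}
If $a$ is summable, then $\lim S_n(a)\neq 0$.
\end{thm}

The proof is short and is recalled in Appendix \ref{appendix}. For each integer
$C\geq 1$, let $E_C$ be the set of summable parameters such that
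\[
\sum_{n\geq 1}\frac1{D_n}\leq C\qquad\text{and}\qquad
|S_n|\geq\frac1C\quad\text{for all } n\geq 1 .
\]
Each $x_n'$ is a non-zero polynomial in $a$. By (\ref{derivative}) and Theorem
\ref{transversality}, the sets $E_C$ therefore cover all summable parameters
except countably many. \emph{So it is enough to prove Theorems A and B for almost
every $a\in E_C$, with $C$ fixed.}

\subsection{Strategy}

A parameter interval of length about $1/A_n(a)$ around $a$ is mapped by $x_n$
with bounded distortion. Fix a large integer $b$. To each scale $b^{-k}$ we
attach a time $n_k$ such that $A_{n_k}$ is at most of order $b^k$. The image at
time $n_k$ of the interval of length $b^{-k}$ around $a$ then has length of order
$1/u_k$, where $u_k$ is comparable to $b^k/D_{n_k}$. We want $u_k$ to be bounded
on average.

(1)\, If we pass to the next scale without iterating, $u_k$ is multiplied by $b$.

(2)\, If $u_k$ is large, summability lets us iterate until the derivative has
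gained a factor $2b$, so that $u_k$ is halved instead. The only obstruction is a
return so close to $0$ that the sequence $A_n$ jumps over the scale
(\S\ref{phase}).

(3)\, In a parameter interval of length $b^{-k}$, such jumps occur in at most $H$
of the $b$ subintervals of the next scale, and $H$ does not depend on $b$
(\S\ref{parameter}).

So $u_k$ is dominated by a product of independent factors, equal to $b$ with
probability $H/b$ and to $1/2$ otherwise. For any $s<1$, such a factor has $s$-th
moment less than $1$ when $b$ is large (\S\ref{statistics}). This is the source
of the exponent $1$ in the upper bound of Theorem B.

\section{Estimates in the phase space}\label{phase}

In this section $f$ is a fixed summable map and $C\geq\sum 1/D_n$. Note that
$C\geq 1$.

\subsection{Shadowing the critical orbit}

The first lemma will be applied both to nearby orbits of $f$ and to critical
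orbits of nearby maps.

\begin{lemma}\label{shadow}
Let $z_0=0,z_1,\dots,z_n$ be real numbers with $|z_{j+1}-f(z_j)|\leq r$ for
$0\leq j<n$. If $\epsilon=2CrA_n\leq 1/4$, then
\[
\Big|\frac{z_j}{x_j}-1\Big|\leq\epsilon\quad(1\leq j<n),\qquad
\Big|\prod_{i=1}^{j-1}\frac{z_i}{x_i}-1\Big|\leq 2\epsilon\quad(1\leq j\leq n).
\]
\end{lemma}

\begin{proof}
Let $e_j=|z_j-x_j|$ and $\sigma_j=\sum_{i=1}^{j-1}e_i/|x_i|$. We have $e_1\leq r$
and $e_{j+1}\leq r+(2|x_j|+e_j)e_j$, so
\[
\frac{e_{j+1}}{D_{j+1}}\leq\frac r{D_{j+1}}+
\Big(1+\frac{e_j}{|x_j|}\Big)\frac{e_j}{D_j}.
\]
It follows that $e_j\leq CrD_j\exp(\sigma_j)$. If $j<n$ and
$\sigma_j\leq 2CrA_j$, then $\exp(\sigma_j)\leq 2$, so $e_j\leq 2CrD_j$ and
$\sigma_{j+1}\leq 2CrA_{j+1}$. By induction $\sigma_n\leq\epsilon$. This gives
both estimates, since $\exp(\epsilon)-1\leq 2\epsilon$.
\end{proof}

\subsection{Closest approaches}

\begin{lemma}\label{closest}
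If $y\in I$ and $|f^m(y)|<|f^j(y)|$ for $0\leq j<m$, then $|Df^m(y)|\geq 1$.
\end{lemma}

\begin{proof}
We may assume $m\geq 1$. Cutting the orbit at the successive strict minima of
$|f^j(y)|$, we may also assume that $y$ belongs to the set
\[
\{z\in I:\ |f^m(z)|\leq|z|\leq|f^j(z)|\text{ for }0<j<m\}.
\]
Let $T$ be the component of $y$ in this compact set. As $0$ is not periodic,
$0\notin T$, and hence $Df^m$ has no zero in $T$.

At an endpoint $z$ of $T$ we have $|f^i(z)|=|z|$ for some $1\leq i\leq m$ (this
includes the case $z\in\partial I$). If $i<m$, then $f^m(z)=f^{m-i}(z)$ because
$f$ is even, so $|f^m(z)|\geq|z|$. Thus $f^m(z)=\pm z$ in all cases. One of the
points $\pm z$ is therefore fixed by $f^m$, and $|Df^m(z)|>1$. We conclude by F1.
\end{proof}

\subsection{Gaining derivative}

The next lemma says that every orbit gains a prescribed amount of derivative,
and that the cost in distortion is essentially due to a single iterate.

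\begin{lemma}\label{recovery}
For every $\Lambda\geq 1$ there is $K\geq 1$ with the following property. If the
orbit of $y\in I$ avoids $0$, then there are integers $0\leq m<p$ such that
\begin{enumerate}
\item $|Df^p(y)|\geq\Lambda$,
\item $A(y,m)\leq K$ and $A(y,p)\leq 2A(y,m+1)$,
\item $p\leq KA(y,p)^{1/2}$, and $|f^j(y)|^{-1}\leq KA(y,p)$ for $0\leq j<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first treat points $z\neq 0$ close to $0$. Let $q=q(z)\geq 1$ be minimal with
$|z|D_q\geq\Lambda$. In the sum
\[
z^2A_q=\sum_{j=1}^{q-1}\frac{2(zD_j)^2}{D_{j+1}},
\]
the $j$-th term is at most $2\Lambda^2/D_{j+1}$, and it tends to $0$ with $z$. By
dominated convergence there is $\delta>0$ such that $z^2A_q\leq 1/(8C)$ whenever
$0<|z|<\delta$. For such $z$, Lemma \ref{shadow} applies with $n=q$, $r=z^2$ and
$z_j=f^j(z)$ for $j\geq 1$. It gives
\[
|f^j(z)|\geq\frac{|x_j|}2\quad(1\leq j<q),\qquad
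|z|D_j\leq|Df^j(z)|\leq 3|z|D_j\quad(1\leq j\leq q).
\]
Consequently
\begin{equation}\label{bound1}
|Df^q(z)|\geq\Lambda,\qquad A(z,q)\leq\frac1{|z|}+6|z|A_q\leq\frac2{|z|}.
\end{equation}
For $1\leq j<q$ we have $D_j<\Lambda/|z|$, and always $D_{j+1}\geq 1/C$. Hence
\begin{equation}\label{bound2}
q-1\leq\Big(\frac\Lambda{|z|}\Big)^{1/2}\sum_{j\geq 1}D_j^{-1/2},\qquad
|f^j(z)|\geq\frac{D_{j+1}}{4D_j}\geq\frac{|z|}{4C\Lambda}\quad(1\leq j<q).
\end{equation}

Now let $N$ be given by F2 for these $\delta$ and $\Lambda$. In both cases below
we will have $m<N$ and $|f^j(y)|\geq\delta$ for $j<m$, so that
$A(y,m)\leq 4^N/\delta$. Note also that $A(y,p)\geq 1/|y|\geq 1/2$.

If $|f^j(y)|\geq\delta$ for all $j<N$, take $p=N$ and $m=N-1$. Then (1)--(3) are
immediate for $K$ large.

Otherwise let $m<N$ be minimal such that $z=f^m(y)$ lies in $(-\delta,\delta)$,
and take $p=m+q(z)$. By Lemma \ref{closest}, $|Df^m(y)|\geq 1$. So
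(\ref{bound1}) gives (1), as well as
\[
A(y,p)=A(y,m)+|Df^m(y)|A(z,q)\leq A(y,m)+\frac{2|Df^m(y)|}{|z|}\leq 2A(y,m+1).
\]
Finally $A(y,p)\geq|Df^m(y)|/|z|\geq 1/|z|$, and $|f^j(y)|\geq|z|$ for $j\leq m$.
So (3) follows from (\ref{bound2}) for $K$ large.
\end{proof}

\section{Estimates in the parameter space}\label{parameter}

From now on the integer $C$ is fixed, and $\theta=1/(16C^3)$.

\subsection{Distortion}

\begin{lemma}\label{param}
Let $a\in E_C$, $t\in\R$ and $n\geq 1$ satisfy $|t-a|A_n(a)\leq\theta$. Then the
ratios $x_j(t)/x_j(a)$, $1\leq j<n$, and $D_j(t)/D_j(a)$, $1\leq j\leq n$, lie in
$[1/2,2]$. Moreover
\[
\frac{D_n(a)}{4C}\leq|x_n'(t)|\leq 4CD_n(a).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{shadow} to $f_a$, with $z_j=x_j(t)$ and $r=|t-a|$, so that
$\epsilon\leq 1/(8C^2)$. The product in that lemma is $d_j(t)/d_j(a)$, which
proves the first claim. It also follows that $|d_j(a)/d_j(t)-1|\leq 4\epsilon$,
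so $|S_n(t)-S_n(a)|\leq 4\epsilon C\leq 1/(2C)$. Hence
$1/(2C)\leq|S_n(t)|\leq 2C$, and we conclude by (\ref{derivative}).
\end{proof}

\subsection{Jumps}

Given an integer $b\geq 32$, let $R_k=\theta b^k$ for $k\geq 0$. We say that
$a\in E_C$ \emph{jumps at level $k$} if there is $m\geq 1$ such that
\[
A_m(a)\leq R_k\qquad\text{and}\qquad A_{m+1}(a)>\frac{R_{k+1}}4 .
\]
The \emph{cells of level $k$} are the intervals $[ib^{-k},(i+1)b^{-k})$,
$i\in\Z$. Each of them contains $b$ cells of level $k+1$, its \emph{children}.
Let $H=96C/\theta+1$. This is an integer that does not depend on $b$.

\begin{lemma}\label{jump}
In each cell of level $k$, at most $H$ children contain a parameter of $E_C$ that
jumps at level $k$.
\end{lemma}

\begin{proof}
Let $a$ and $t$ be two such parameters in the same cell of level $k$, with
respective times $m\leq m'$. We have
\begin{equation}\label{deep}
\frac{D_m(a)}{|x_m(a)|}=A_{m+1}(a)-A_m(a)>\frac{R_{k+1}}8,
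\end{equation}
and likewise for $t$ and $m'$. Since $|t-a|<b^{-k}$, Lemma \ref{param} applies at
$a$ with $n=m$, and at $t$ with $n=m'$. If $m<m'$, the latter gives
\[
\frac{D_m(a)}{|x_m(a)|}\leq 4\frac{D_m(t)}{|x_m(t)|}\leq 4A_{m'}(t)
\leq 4R_k\leq\frac{R_{k+1}}8,
\]
contradicting (\ref{deep}). So $m=m'$. By the Mean Value Theorem, Lemma
\ref{param} at $a$, and (\ref{deep}) for both parameters,
\[
\frac{D_m(a)}{4C}|t-a|\leq|x_m(a)|+|x_m(t)|
\leq\frac{8(D_m(a)+D_m(t))}{R_{k+1}}\leq\frac{24D_m(a)}{R_{k+1}}.
\]
Thus $|t-a|\leq(H-1)b^{-k-1}$, and the lemma follows.
\end{proof}

\section{Statistics of the scales}\label{statistics}

Fix $1/2<s<1$, and then an integer $b\geq H$ so large that
\begin{equation}\label{moment}
\mu=Hb^{s-1}+2^{-s}<1 .
\end{equation}
In what follows, the constants implicit in $O(\cdot)$ and $o(\cdot)$ may depend
on $a$, $C$, $s$ and $b$, but not on $k$ or $n$.

\begin{prop}\label{main}
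For almost every $a\in E_C$ there are integers $1=n_0\leq n_1\leq\cdots$ such
that, with $u_k=R_k/D_{n_k}$,
\begin{enumerate}
\item $A_{n_k}\leq R_k$,
\item $n_{k+1}-n_k=O(u_k^{1/2})$, and $|x_n|^{-1}=O(u_k)$ for
$n_k\leq n<n_{k+1}$,
\item $\sum_{i=0}^k u_i^s=O(k)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Independent variables.} In each cell of each level $k$, mark exactly $H$
children, including all those that contain a parameter of $E_C$ that jumps at
level $k$. This is possible by Lemma \ref{jump}. Let $X_k(a)=b$ if the cell of
level $k+1$ containing $a$ is marked, and $X_k(a)=1/2$ otherwise. On a cell of
level $k$, the functions $X_0,\dots,X_{k-1}$ are constant, and $X_k=b$ on a
proportion exactly $H/b$. So the $X_k$ are independent and identically
distributed for normalized Lebesgue measure on $[-1,3)$. The mean of $X_k^s$ is
at most $\mu$.

\smallskip
\emph{Choice of the times.} Fix $a\in E_C$, and let $K$ be given by Lemma
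\ref{recovery} for $f_a$ and $\Lambda=2b$. We define $n_k$ inductively so that
$A_{n_k}\leq R_k/2$. This holds for $n_0=1$.

If $u_k<2K$, or if $a$ jumps at level $k$, let $n_{k+1}=n_k$. Then
$u_{k+1}=bu_k$, and (2) is trivial.

Otherwise apply Lemma \ref{recovery} to $y=x_{n_k}$, and let $n_{k+1}=n_k+p$. By
(\ref{cocycle}) and $u_k\geq 2K$,
\[
A_{n_k+m}\leq\frac{R_k}2+KD_{n_k}\leq R_k .
\]
As $a$ does not jump at level $k$, this forces $A_{n_k+m+1}\leq R_{k+1}/4$. By
(\ref{cocycle}) and Lemma \ref{recovery}(2),
\[
A_{n_{k+1}}\leq 2A_{n_k+m+1}\leq\frac{R_{k+1}}2,
\]
as required. In particular $A(y,p)\leq R_{k+1}/D_{n_k}=bu_k$, so (2) follows from
Lemma \ref{recovery}(3). Moreover $D_{n_{k+1}}\geq 2bD_{n_k}$, that is,
$u_{k+1}\leq u_k/2$.

In all cases we obtain
\begin{equation}\label{recursion}
u_{k+1}\leq\max\{X_k(a)u_k,\,2Kb\}.
\end{equation}

\smallskip
\emph{Averaging.} Since $u_0=\theta\leq 2Kb$, iterating (\ref{recursion}) gives
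\[
u_k^s\leq(2Kb)^sY_k(a),\qquad\text{where }
Y_k=\sum_{j=0}^k(X_{k-1}\cdots X_{k-j})^s
\]
and the empty product is $1$. Extend $(X_k)$ to a sequence of independent,
identically distributed variables indexed by $\Z$. Then $Y_k$ is bounded by the
stationary sequence $\sum_{j\geq 0}(X_{k-1}\cdots X_{k-j})^s$, whose mean is at
most $1/(1-\mu)$ by (\ref{moment}). By Birkhoff's Ergodic Theorem,
$\sum_{i=0}^kY_i=O(k)$ almost surely. This proves (3).
\end{proof}

\section{Main Theorems}

Let $a\in E_C$ satisfy the conclusion of Proposition \ref{main}. By (3),
\begin{equation}\label{uk}
u_k=O(k^{1/s}),\qquad\text{so}\qquad
\ln D_{n_k}=\ln\frac{R_k}{u_k}\geq k\ln b-O(\ln k).
\end{equation}
Since $D_n\leq 4^n$, this gives $k=O(n_k)$. Since $s>1/2$, we have
$u_i^{1/2}\leq 1+u_i^s$ and $u_k^{1/2}=o(k)$. Using (2) and (3), we arrive at
\begin{equation}\label{nk}
k=O(n_k),\qquad n_k=O(k),\qquad n_{k+1}-n_k=o(k).
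\end{equation}

\subsection{Proof of Theorem A}

Given $n$, let $k$ be such that $n_k\leq n<n_{k+1}$. By (\ref{uk}) and
(\ref{nk}),
\[
\ln D_n\geq\ln D_{n_{k+1}}-(n_{k+1}-n_k)\ln 4\geq k\ln b-o(k),
\]
while $n=O(k)$. Hence $\liminf(\ln D_n)/n>0$. \qed

\subsection{Proof of Theorem B}

\subsubsection{Upper bound}

For $n_k\leq n<n_{k+1}$, Proposition \ref{main}(2), (\ref{uk}) and (\ref{nk})
give
\[
|x_n|^{-1}=O(u_k)=O(k^{1/s})=O(n^{1/s}).
\]
Letting $s\to 1$ along a sequence, we see that the $\limsup$ in Theorem B is at
most $1$ for almost every $a\in E_C$.

\subsubsection{Holes in a compact set}

For the lower bound we will show that the set of slowly recurrent parameters has
too many holes to have positive measure. The tool is the classical integral of
Marcinkiewicz (see \cite[Chapter I]{St}).

\begin{lemma}\label{holes}
Let $F\subset\R$ be compact and let $\lambda>0$. For $a\in F$, let
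$\rho_k(a)b^{-k}$ be the largest length of an interval contained in
$[a-b^{-k},a+b^{-k}]\setminus F$. Then $\sum_k\rho_k(a)^{1+\lambda}<\infty$ for
almost every $a\in F$.
\end{lemma}

\begin{proof}
On the middle half of such an interval, $\dist(t,F)\geq\rho_k(a)b^{-k}/4$. So
\[
\rho_k(a)^{1+\lambda}\leq 2\cdot 4^\lambda\, b^{k(1+\lambda)}
\int_{|t-a|\leq b^{-k}}\dist(t,F)^\lambda\,dt .
\]
Summing over $k\geq 0$,
\[
\sum_k\rho_k(a)^{1+\lambda}\leq 4^{1+\lambda}
\int_{|t-a|\leq 1}\frac{\dist(t,F)^\lambda}{|t-a|^{1+\lambda}}\,dt .
\]
For fixed $t\notin F$, the integral of the last integrand over $a\in F$ is at
most $2/\lambda$. Only a bounded set of $t$ contributes, so the right side is
integrable over $F$.
\end{proof}

\subsubsection{Lower bound}

Fix $0<\gamma<1$ and $N\geq 1$, and consider the compact set
\[
F=\{t\in[-1/4,2]:\ |x_n(t)|\geq n^{-\gamma}\text{ for all }n\geq N\}.
\]
It is enough to show that $F\cap E_C$ has measure zero, and then to let
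$N\to\infty$ and $\gamma\to 1$ along sequences. Let $a\in F\cap E_C$, with
$-1/4<a<2$, satisfy the conclusion of Proposition \ref{main}. We will prove that
$\sum_k\rho_k(a)^{1/\gamma}=\infty$. By Lemma \ref{holes} with
$1+\lambda=1/\gamma$, such parameters form a null set.

By Proposition \ref{main}(3), if $u$ is large then $G=\{k: u_k\leq u\}$ has lower
density at least $1/2$. In particular $\sum_{k\in G,\,k\geq 1}1/k=\infty$. Let
$k\in G$ be large, so that $J_k=[a-b^{-k},a+b^{-k}]\subset[-1/4,2]$. By
Proposition \ref{main}(1) and Lemma \ref{param}, $x_{n_k}$ is monotone on $J_k$,
and it maps each half of $J_k$ onto an interval of length at least
\[
\frac{D_{n_k}b^{-k}}{4C}=\frac{\theta}{4Cu_k}\geq\eta,\qquad
\text{where }\eta=\frac{\theta}{4Cu}.
\]
These images lie in $[-2,2]$, so $D_{n_k}=O(b^k)$. By Lemma \ref{param} again,
$|x_{n_k}'|=O(b^k)$ on $J_k$.

By F3 there is a finite set $W$ of iterated preimages of $0$ under $f_a$ that
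comes within $\eta/2$ of every point of $I$. Since $0$ is not periodic, each
$w\in W$ is a simple zero of some $f_a^j$. It therefore continues to a zero
$w(t)$ of $f_t^j$, with $|w(t)-w|<\eta/2$ for $t$ near $a$. Choose $w\in W$
within $\eta/2$ of $x_{n_k}(a)$. If $k$ is large, $x_{n_k}(t)-w(t)$ has opposite
signs at the endpoints of $J_k$. So there is $t_k\in J_k$ such that
\[
x_m(t_k)=0,\qquad\text{where } m=n_k+j=n_k+O(1).
\]
As $|x_{n+1}'|\leq 1+4|x_n'|$ on $[-1/4,2]$, we still have $|x_m'|=O(b^k)$ on
$J_k$. For large $k$ we have $m\geq N$, so every $t\in J_k\cap F$ satisfies
\[
m^{-\gamma}\leq|x_m(t)|\leq O(b^k)\,|t-t_k| .
\]
By (\ref{nk}), $m=O(k)$. Hence there is $c>0$ such that
$\rho_k(a)\geq ck^{-\gamma}$ for all large $k\in G$, and
$\sum_k\rho_k(a)^{1/\gamma}=\infty$. \qed

\appendix

\section{Proof of transversality}\label{appendix}

We prove Theorem \ref{transversality} by the transfer operator argument of Levin
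\cite{Le}. Let $a$ be summable, $f=f_a$ and $S=\sum_{n\geq 1}1/d_n$. The function
\[
\phi(z)=\sum_{n\geq 1}\frac1{d_n(z-x_n)}
\]
is holomorphic on $\C\setminus[-2,2]$ and locally integrable on $\C$. It is not
identically zero. Indeed $x_n=a$ only for $n=1$, so $iy\,\phi(a+iy)\to 1$ as
$y\to 0$, by dominated convergence.

For $z\notin\R$, let $\LL\psi(z)=\sum_{f(w)=z}\psi(w)/Df(w)^2$. If
$\psi(w)=1/(w-x)$ with $x\in\R\setminus\{0\}$, a direct computation gives
\[
\LL\psi(z)=\frac1{Df(x)}\Big(\frac1{z-f(x)}-\frac1{z-a}\Big).
\]
Summing along the critical orbit, we get $\LL\phi(z)=\phi(z)-S/(z-a)$.

Suppose that $S=0$, and let $B=\{|z|<3\}$. Changing variables in the area
integral,
\[
\int_B|\phi|=\int_B|\LL\phi|\leq\int_{f^{-1}(B)}|\phi| .
\]
But $f^{-1}(B)\subset\{|z|<\sqrt5\}$. So $\phi$ vanishes on the annulus
$\sqrt5<|z|<3$, and hence on all of $\C\setminus[-2,2]$. This is a
contradiction. \qed

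\end{document}
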